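\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Quasi-Hopf algebras with radical of prime codimension]
{A short proof of the classification of quasi-Hopf algebras with
radical of prime codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a prime $p$, and consider finite dimensional complex quasi-Hopf
algebras $A$ in which the Jacobson radical is a quasi-Hopf ideal of
codimension $p$. Etingof and Gelaki \cite{eg1}, \cite{eg2} listed the
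algebras $\gr A$ that can arise from the radical filtration. Besides
Hopf algebras, the list contains the semisimple algebras $H(2)$ and
$H_\pm(p)$, Gelaki's algebras $A(q)$ of dimension $p^3$, and one
algebra $H(32)$ of dimension $32$. In \cite{eg3} they passed from
$\gr A$ to $A$. Our aim is to make this passage in a shorter and more
elementary way, and thereby to reprove their main theorem.

\begin{theorem}[\cite{eg3}]\label{main}
Suppose that the radical of a finite dimensional quasi-Hopf algebra
$A$ over $\C$ is a quasi-Hopf ideal of prime codimension $p$. Then, up
to twist equivalence, $A$ is a Hopf algebra or one of $H(2)$,
$H_\pm(p)$, $A(q)$, $H(32)$.
\end{theorem}

The proof in \cite{eg3} has two halves. If $\gr A$ is a Hopf algebra,
it goes type by type through the Ginzburg--Kumar computation of the
cohomology of ${\mathfrak u}_q^+$, with a separate argument for $p=3$.
If $\gr A$ is $A(q)$ or $H(32)$, it uses Radford's $S^4$ formula for
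tensor categories to adjoin $S^2$ to $A$, twists the larger algebra
into a Hopf algebra, identifies that algebra by the theory of Hopf
liftings, and returns to $A$ by a second deformation argument.
Angiono's generalization \cite{a} to cyclic groups of order prime to
$210$ also enlarges $A$ to a Hopf algebra and then descends.

We treat both halves by one obstruction argument, and never enlarge
$A$. An explicit twist makes a generator $a$ of the semisimple part
grouplike in $A$. The obstructions to simplifying the associator then
commute with $a\ot a\ot a$, and with this symmetry a crude bound on the
degrees occurring in third cohomology shows that they vanish. The
antipode, the theory of Hopf liftings and the exact cohomology of
${\mathfrak u}_q^+$ are not needed. We quote two results: the list of
graded algebras, which is also the starting point of \cite{eg3}, and
the PBW filtration of a Nichols algebra of Cartan type.

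Several ingredients are borrowed. Twisting away an associator degree by
degree goes back to Drinfeld \cite{d} and is used in \cite{eg1},
\cite{eg3}. The embeddings of the graded algebras $A(q)$ and $H(32)$
into twisted Hopf algebras come from \cite{g} and \cite[\S7]{eg1}.
Bounding cohomology by the PBW filtration is the method of \cite{gk},
\cite{mpsw}. Angiono, Ardizzoni and Menini \cite{aam} showed, when the
semisimple part is a Hopf algebra, that only the Yetter--Drinfeld
invariant part of third cohomology matters, and proved its vanishing in
examples. The Hopf case of Proposition \ref{van} is a result of that
kind. Finally, Section 5 adapts the familiar observation of the lifting
method \cite{as2} that a relation of lowest degree is skew-primitive.

The paper is arranged as follows. Section 2 fixes notation and states
the quoted results. In particular, we may assume that $\gr A$ is on the
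list, so that its degree zero part is $\C[a]$ with $a$ grouplike of
order $p$. Section 3 contains the vanishing result. In Section 4 we
deduce:

\begin{theorem}\label{main1}
After a twist congruent to $1$ modulo the radical, $a$ lifts to a
grouplike element of order $p$ in $A$, and the associator of $A$ lies
in $\C[a]^{\ot3}$.
\end{theorem}

In Section 5 we show:

\begin{theorem}\label{main2}
If $\gr A$ is $A(q)$ or $H(32)$, then the twisted algebra of Theorem
\ref{main1} is isomorphic to $\gr A$.
\end{theorem}

These two statements imply Theorem \ref{main}. Indeed, if $\gr A$ is
semisimple then $A=\gr A$. If $\gr A$ is a Hopf algebra then the
associator in Theorem \ref{main1} is $1$. Theorem \ref{main2} covers
the remaining cases.

\section{Preliminaries}

\subsection{Conventions}

We work over $\C$. For a coproduct $\Delta$, let $\Delta_i$ denote
$\Delta$ applied to the $i$-th tensor factor. As in \cite{d}, the
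associator $\Phi$ conjugates $\Delta_1\Delta$ into $\Delta_2\Delta$,
satisfies $(\id\ot\eps\ot\id)(\Phi)=1$, and obeys the pentagon equation
$$
\Delta_3(\Phi)\,\Delta_1(\Phi)=(1\ot\Phi)\,\Delta_2(\Phi)\,(\Phi\ot1).
$$
A twist is an invertible $T\in A^{\ot2}$ with
$(\eps\ot\id)(T)=(\id\ot\eps)(T)=1$. It replaces $\Delta$ by
$T\Delta T^{-1}$ and $\Phi$ by
$(1\ot T)\Delta_2(T)\Phi\Delta_1(T)^{-1}(T\ot1)^{-1}$.
An antipode is unique up to conjugation \cite[Proposition 1.1]{d}, and
if $\Phi=1$ it can be normalized to a Hopf antipode. So we only keep
track of quasi-bialgebra structures.

Let $I$ be the radical of $A$. We put $A_0=\gr A=\bigoplus_d A_0[d]$,
and write $\nabla$ and $\Phi_0$ for its coproduct and associator. As in
\cite{eg3}, ``hdt'' abbreviates higher degree terms.

\subsection{The algebras $A(q)$ and $H(32)$}\label{Q}

Let $q$ be a root of unity of order $p^2$. Let $H$ be one of the
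following graded Hopf algebras. Its coproduct is denoted by $D$, the
generator $g$ is grouplike of order $p^2$, and the generators $x,y$
have degree $1$.
\begin{enumerate}
\item[(i)] The Taft algebra: $gx=qxg$, $x^{p^2}=0$,
$D(x)=x\ot1+g^{-1}\ot x$.
\item[(ii)] For $p=2$, $q=\sqrt{-1}$: $gx=qxg$, $gy=qyg$, $x^4=y^4=0$,
$xy+qyx=0$,
$$D(x)=x\ot1+g\ot x,\qquad D(y)=y\ot g^2+g\ot y.$$
\end{enumerate}
Put $a=g^p$. Let $e_0,\dots,e_{p-1}$ be the primitive idempotents of
$\C[a]$, with $ae_j=q^{pj}e_j$, and twist $H$ by
$$
J=\sum_{j=0}^{p-1}g^j\ot e_j .
$$
For $z\in H[1]$ we have $ze_j=e_{j+1}z$ (indices modulo $p$), whence
$$
J(z\ot1)J^{-1}=z\ot\sum_j q^je_j,\qquad
J(1\ot z)J^{-1}=g\ot(1-e_0)z+ga^{-1}\ot e_0z .
$$
The new associator is
$\Phi_0=\sum_{j,k}a^{-\lfloor (j+k)/p\rfloor}\ot e_j\ot e_k$. Thus the
subalgebra $A_0\subset H$ generated by $a,x$ (and $y$) is a
quasi-bialgebra with coproduct $\nabla=JDJ^{-1}$. Substituting $D(x)$
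and $D(y)$, one obtains the defining formulas of $A(q)$ in case (i)
\cite{g}, and of $H(32)$ in case (ii) \cite[Proposition 3.3]{eg1}. The
algebras $H_\pm(8)$ of \cite{eg1} are the two algebras $A(q)$ with
$p=2$.

Note that $H=\bigoplus_{k=0}^{p-1}A_0g^k$, and that $\Ad g$ acts on
$H[d]$ by $q^d$. Since $H$ is the bosonization of a quantum line or
plane, so is its dual: $H^*=R\#\C[G]$, where $G$ is generated by the
character $\chi$ with $\chi(g)=q$. The algebra $R$ is generated by
$\xi_1$ (and $\xi_2$), with defining relations $\xi_i^{p^2}=0$ and, in
case (ii), $\xi_1\xi_2=c\,\xi_2\xi_1$ for a scalar $c\neq0$.

\subsection{The graded algebras}

The next theorem is \cite[Theorem 3.4]{eg1} together with \cite{n} for
$p=2$, and \cite[Theorem 3.2]{eg2} together with
\cite[Theorem 1.3]{as1} for $p>2$.

\begin{theorem}\label{graded}
Up to twist equivalence, $A_0$ is $\C[\Z_p]$, $H(2)$, $H_\pm(p)$, or of
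one of the following two kinds.
\begin{enumerate}
\item[(Q)] $A_0$ is $A(q)$ or $H(32)$.
\item[(H)] $A_0=H$ is a Hopf algebra with $H^*=R\#\C[G]$, where
$G=\Z_p$. Here $R$ is a Nichols algebra with generators
$\xi_1,\dots,\xi_\theta$. The coproduct of $\xi_i$ is
$\xi_i\ot1+h_i\ot\xi_i$ with $h_i\in G$, and $G$ acts on $\xi_i$ by a
character $\mu_i$ with $\mu_i(h_i)\ne1$. If $p=2$, then $R$ is an
exterior algebra. If $p>2$, then
$$\mu_j(h_i)\mu_i(h_j)=\mu_i(h_i)^{c_{ij}}$$
for a Cartan matrix $(c_{ij})$ of finite type. For $p=3$ its components
are of type $A_1$ or $A_2$.
\end{enumerate}
\end{theorem}

Passing to associated graded algebras turns any such equivalence into a
graded isomorphism and a twist of degree zero, and this twist lifts to
$A$. So from now on we assume that $A_0$ is as in (Q) or (H). In case
(H) we put $D=\nabla$, and let $a$ be a nontrivial character of $G$,
viewed as a grouplike element of $H$. In both cases $K:=A_0[0]=\C[a]$.

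\subsection{The PBW filtration}\label{pbw}

In case (H) with $p>2$, take the root system with simple roots
$\alpha_i$ and $\langle\alpha_j,\alpha_i^\vee\rangle=c_{ij}$. In the
other cases take the root system $A_1\times\dots\times A_1$, with one
simple root $\alpha_i$ for each $\xi_i$. Grade $R$ by the root lattice,
setting $\deg\xi_i=\alpha_i$. Put $N=p$ in case (H) and $N=p^2$ in case
(Q).

Then $R$ has an algebra filtration by graded subspaces, indexed by a
totally ordered monoid, with the following property. The algebra
$\Gr R$ is generated by elements $\xi_\beta$ of degree $\beta$, one for
each positive root, and the defining relations say that $\xi_\beta^N=0$
and that the $\xi_\beta$ commute up to nonzero scalars. In case (H)
with $p>2$ this is the filtration of De Concini and Kac; see
\cite[Lemma 2.4]{mpsw} and the paragraph following it. In the other
cases $R$ itself has this form.

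\section{A vanishing result}

\begin{lemma}\label{degrees}
If $\Ext^3_R(\C,\C)$ has a nonzero class supported in degree $\lambda$,
then $\lambda=N\beta+\beta'$ for positive roots $\beta,\beta'$, or
$\lambda=\beta_1+\beta_2+\beta_3$ for three distinct positive roots.
\end{lemma}

\begin{proof}
The degree $\lambda$ part of the reduced bar complex of $R$ is finite
dimensional and filtered, and its associated graded complex is the
corresponding complex for $\Gr R$. So it is enough to treat $\Gr R$.
The minimal resolution of $\C$ over $\C[\xi_\beta]/(\xi_\beta^N)$ has
one generator in each homological degree $0,1,2,3,\dots$, of degree
$0,\beta,N\beta,(N+1)\beta,\dots$ respectively. The twisted tensor
product of these resolutions is a resolution over $\Gr R$ (see
\cite[\S4]{mpsw}). Its generators in homological degree $3$ have the
stated degrees.
\end{proof}

Fix $d>0$. Put $t=1$ in case (H) and $t=g^{-d}$ in case (Q). For
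$w\in H^{\ot n}$ set
$$
\partial w=1\ot w+\sum_{i=1}^n(-1)^iD_i(w)+(-1)^{n+1}w\ot t .
$$

\begin{proposition}\label{van}
If $\gamma\in H^{\ot3}[d]$ commutes with $a^{\ot3}$ and
$\partial\gamma=0$, then $\gamma=\partial b$ for some
$b\in H^{\ot2}[d]$ commuting with $a\ot a$.
\end{proposition}

\begin{proof}
The differential preserves degree and commutes with $\Ad a$. By
averaging, it therefore suffices to show that the class $[\gamma]$ is
zero. Our complex computes $\Ext_{H^*}(\C_t,\C)$, where $\C_t$ is the
character $t$ of $H^*=R\#\C[G]$. Since $\C[G]$ is semisimple,
restriction embeds this cohomology in $\Ext_R(\C,\C)$, and for $t=1$
the image consists of $G$-invariants. Assume that the restriction of
$[\gamma]$ has a nonzero component in degree
$\lambda=\sum m_j\alpha_j$. Then $\sum m_j=d$, and Lemma \ref{degrees}
applies to $\lambda$.

In case (Q), and in case (H) with $p=2$, the operator $\Ad a$ acts on
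$H[d]$ by the $d$-th power of a primitive $p$-th root of unity. Hence
$p\mid d$. But the lemma gives $d=p^2+1$ in case (Q), where there are
at most two positive roots, and $d=3$ in case (H). This is a
contradiction.

Now consider case (H) with $p>2$. Invariance under $G$ gives
$\prod_j\mu_j^{m_j}=1$. The transpose of $\Ad a$ is an automorphism of
$H^*$ that multiplies $\xi_j$ by $a(h_j)$, so invariance under $\Ad a$
gives $\prod_jh_j^{m_j}=1$. Therefore
$$
\mu_i(h_i)^{\langle\lambda,\alpha_i^\vee\rangle}
=\prod_j\bigl(\mu_j(h_i)\mu_i(h_j)\bigr)^{m_j}=1\qquad\text{for all }i .
$$
It follows that $p$ divides $\langle\lambda,\alpha^\vee\rangle$ for
every root $\alpha$. We exhibit a root for which this fails.

If $\lambda=p\beta+\beta'$, take $\alpha=\beta'$; the pairing is $2$
modulo $p$. So let $\lambda=\beta_1+\beta_2+\beta_3$. Suppose first
that $p\ge5$. The long roots of an irreducible root system span the
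ambient space, so some positive root $\alpha$, long in its component,
has $\langle\lambda,\alpha^\vee\rangle\ne0$. We have
$|\langle\beta_i,\alpha^\vee\rangle|\le1$ unless $\beta_i=\alpha$,
which happens at most once. Hence
$0<|\langle\lambda,\alpha^\vee\rangle|\le4<p$. Finally, let $p=3$.
Either some $\beta_i$ is the only one of the three in its component,
and we take $\alpha=\beta_i$; or the $\beta_i$ are the three positive
roots of a component $A_2$, and we take a simple root of that
component. Either way $\langle\lambda,\alpha^\vee\rangle=2$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

By lifting idempotents, lift $a$ to an element $a\in A$ with $a^p=1$.
The element
$$
T=\frac1p\sum_{k=0}^{p-1}(a\ot a)^k\Delta(a)^{-k}
$$
is a twist congruent to $1$ modulo the radical, and
$T\Delta(a)=(a\ot a)T$. So we may assume that $\Delta(a)=a\ot a$. Now
$K=\C[a]$ is contained in both $A$ and $A_0$, with the same coproduct.
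Extend this to an identification of the vector spaces $A$ and $A_0$ by
choosing $\Ad a$-stable complements to $I^{k+1}$ in $I^k$ for $k\ge1$.

Suppose that $\Phi=\Phi_0+\phi+{\rm hdt}$, where
$0\neq\phi\in A_0^{\ot3}[d]$ and $d>0$. Quasi-coassociativity, applied
to $a$, shows that $\Phi$ commutes with $a^{\ot3}$. Hence so does
$\phi$. The element $\Phi_0\in K^{\ot3}$ satisfies the pentagon
equation exactly in $A$. So the degree $d$ part of the pentagon
equation for $\Phi$ is linear in $\phi$ and involves only the structure
maps of $A_0$. It says that
$$
\Psi=\Phi_0+\hbar\phi
$$
satisfies the pentagon equation for $\nabla$ over $\C[\hbar]/(\hbar^2)$.
Likewise, a twist $1+f$ with $f\in A_0^{\ot2}[d]$ replaces $\phi$ by
$\phi+\delta f$, where
$$
\delta f=(1\ot f+\nabla_2f)\Phi_0-\Phi_0(\nabla_1f+f\ot1).
$$

\begin{lemma}\label{kill}
There is an $f\in A_0^{\ot2}[d]$, commuting with $a\ot a$, such that
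$\phi+\delta f=0$.
\end{lemma}

\begin{proof}
In case (H) we have $\delta=\partial$, and the pentagon equation for
$\Psi$ reads $\partial\phi=0$. So Proposition \ref{van} applies.

In case (Q), we have $p\mid d$ because $\phi$ commutes with $a^{\ot3}$.
Thus every $w\in H^{\ot n}[d]$ commutes with $a^{\ot n}$. We use leg
notation with respect to $D$, so that $J_{12,3}=D_1(J)$,
$J_{1,23}=D_2(J)$, and so on. All these elements commute with each
other. For $w\in H^{\ot n}[d]$,
\begin{equation}\label{conj}
\begin{aligned}
J_{1,2\dots n+1}^{-1}\,(1\ot w)\,J_{1,2\dots n+1}&=1\ot w,\\
J_{1\dots n,n+1}^{-1}\,(w\ot1)\,J_{1\dots n,n+1}
&=w\ot\textstyle\sum_jq^{-dj}e_j=w\ot t .
\end{aligned}
\end{equation}
The first equation holds because $J\in\C[g]\ot K$, and the second
because $\Ad g$ acts in degree $d$ by $q^d$.

Put $J_l=J_{1,2}J_{12,3}$ and $J_r=J_{2,3}J_{1,23}$, so that
$\Phi_0=J_rJ_l^{-1}$. Define $\gamma=J_r^{-1}\phi J_l\in H^{\ot3}[d]$.
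Then $\Psi=J_r(1+\hbar\gamma)J_l^{-1}$. Attach to the five bracketings
of four letters the elements
\begin{gather*}
P_1=J_{1,2}J_{12,3}J_{123,4},\quad P_2=J_{2,3}J_{1,23}J_{123,4},\quad
P_3=J_{2,3}J_{23,4}J_{1,234},\\
P_4=J_{3,4}J_{2,34}J_{1,234},\quad P_5=J_{1,2}J_{3,4}J_{12,34}.
\end{gather*}
By $\nabla=JDJ^{-1}$ and (\ref{conj}), the factors of the pentagon
equation are
\begin{align*}
\Psi\ot1&=P_2(1+\hbar\,\gamma\ot t)P_1^{-1},&
\nabla_1\Psi&=P_5(1+\hbar D_1\gamma)P_1^{-1},\\
\nabla_2\Psi&=P_3(1+\hbar D_2\gamma)P_2^{-1},&
\nabla_3\Psi&=P_4(1+\hbar D_3\gamma)P_5^{-1},\\
1\ot\Psi&=P_4(1+\hbar\,1\ot\gamma)P_3^{-1}.
\end{align*}
The $P_i$ cancel, and the equation becomes $\partial\gamma=0$. By
Proposition \ref{van}, $\gamma=\partial b$ with $b\in H^{\ot2}[d]$.
Using (\ref{conj}) once more, we get
$$
\delta(JbJ^{-1})=J_r(1\ot b+D_2b-D_1b-b\ot t)J_l^{-1}
=J_r\gamma J_l^{-1}=\phi .
$$

It remains to move this solution into $A_0^{\ot2}$. Let
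$\pi:H\to A_0$ be the projection along $\bigoplus_{0<k<p}A_0g^k$. It is
a graded $K$-bimodule map with $\pi(1)=1$, and
$\nabla\pi=(\pi\ot\pi)\nabla$ because $\nabla(g)=g\ot g$. Hence
$\pi^{\ot3}\delta=\delta\pi^{\ot2}$. Since $\pi^{\ot3}\phi=\phi$, we
may take $f=-\pi^{\ot2}(JbJ^{-1})$.
\end{proof}

Applying $\id\ot\eps\ot\id$ to $\phi+\delta f=0$ gives
$1\ot(\eps\ot\id)(f)=(\id\ot\eps)(f)\ot1$. The two sides have bidegrees
$(0,d)$ and $(d,0)$, so both vanish. Thus $1+f$ is a twist of $A$. It
commutes with $a\ot a$, so $a$ remains grouplike, and after this twist
$\Phi-\Phi_0$ has only terms of degree greater than $d$. Since $I$ is
nilpotent, finitely many such steps give $\Phi=\Phi_0$. \qed

\section{Proof of Theorem \ref{main2}}

We are in case (Q), with $\Delta(a)=a\ot a$ and
$\Phi=\Phi_0\in K^{\ot3}$. We will construct a grading on the dual
$M=A^*$. This dual is filtered by the subspaces $M_k=(I^{k+1})^\perp$,
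and $\gr M=A_0^*$. Its product need not be associative. However, the
eigenvectors for both left and right translation by $a$ are closed
under products (allowing zero), and on them the product is associative
up to nonzero scalars, because $\Phi\in K^{\ot3}$. The same holds in
$A_0^*$. So we omit brackets in products of such elements, and write
$\doteq$ for equality up to a nonzero scalar.

We first describe $A_0^*$. Monomials in $\xi_i$ and $\chi$ in $H^*$ are
eigenvectors for both translations by $g$, and $J\in\C[g]^{\ot2}$.
Hence the restriction map $H^*\to A_0^*$ is multiplicative on these
monomials up to nonzero scalars. It is surjective and sends $\chi^p$ to
$\eps$. So in $A_0^*$ we have $\chi\xi_i\doteq\xi_i\chi$ and
\begin{equation}\label{rel}
\xi_i^{p^2}=0,\qquad \xi_1\xi_2\doteq\xi_2\xi_1 ,
\end{equation}
and the monomials
\begin{equation}\label{mon}
\xi_1^{r_1}\xi_2^{r_2}\chi^l\qquad(0\le r_i<p^2,\ 0\le l<p)
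\end{equation}
span $A_0^*$. By a dimension count they form a basis. (For $A(q)$, omit
$\xi_2$ throughout.) The degree of each relation in (\ref{rel}) is
divisible by $p$, since the quadratic one occurs only for $p=2$.

Let $V=(K+I^2)^\perp$, so that $M_1=M_0\oplus V$. The space $V$ is
stable under both translations by $a$. It is also stable under
multiplication by $M_0$ on either side, since $K^\perp$ is an ideal of
$M$. The isomorphism $V\to M_1/M_0$ respects these operations, and we
use it to regard the $\xi_i$ as elements of $V$. Thus $V$ has basis
$\xi_i\chi^l$, and $\chi\xi_i\doteq\xi_i\chi$ holds in $M$.

Put $W_0=M_0$. For $k\geq1$, let $W_k\subset M_k\cap K^\perp$ be the
span of all products of $k$ elements of $V$. Then
$W_iW_j\subset W_{i+j}$. Since $A=K\oplus I$, the coproduct of $M$ maps
$V$ into $M_0\ot V+V\ot M_0$. Being multiplicative, it maps $W_k$ into
$\sum_{i+j=k}W_i\ot W_j$.

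\begin{lemma}\label{split}
The map $W_k\to M_k/M_{k-1}$ is bijective for every $k$.
\end{lemma}

\begin{proof}
It is surjective by (\ref{mon}). We prove injectivity by induction on
$k$, the cases $k=0,1$ being clear. Let $k\ge2$. By induction,
$M_j=W_0\oplus\dots\oplus W_j$ for $j<k$.

Suppose that $p\nmid k$. The relations (\ref{rel}) of degree at most
$k$ then have degree less than $k$, so they hold in $M$ by induction.
Hence $W_k$ is spanned by the monomials (\ref{mon}) with $r_1+r_2=k$.
Their images in $M_k/M_{k-1}$ are linearly independent, as required.

Suppose that $p\mid k$, and let $z\in W_k\cap M_{k-1}$. Consider the
image of the coproduct of $z$ in $(M/M_0)^{\ot2}=(I\ot I)^*$. It lies
in the sum of the spaces $W_i\ot W_j$ with $i+j=k$, and also in the sum
of those with $i+j<k$, where $0<i,j<k$ in both sums. So it is zero.
Thus $z$ vanishes on $I^2$ as well as on $K$; that is, $z\in V$. But
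the transpose of $\Ad a$ is multiplicative and acts on $V$ by
$q^p\ne1$, so it acts on $W_k$ by $q^{pk}=1$. Hence $z=0$.
\end{proof}

By the lemma, $M=\bigoplus_kW_k$, and the resulting linear isomorphism
$M\to\gr M$ preserves the product and the coproduct. Its transpose
$A_0\to A$ is an isomorphism of algebras compatible with coproducts and
counits. It is the identity on $K$, because $W_k\subset K^\perp$ for
$k\geq1$. It therefore carries $\Phi_0$ to $\Phi$. This proves Theorem
\ref{main2}, and with it Theorem \ref{main}. \qed

\end{document}
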